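\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}
\begin{frontmatter}
\title{All differential substitutions of the multi-component extended Harry Dym equation and localised multi-phase solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all differential substitutions between multi-component extended Harry Dym equations. Their order is not restricted, they may change both independent variables, and they are not assumed to be invertible. Every nontrivial substitution preserves the number $M$ of components. For $M\neq2$ it belongs to an explicit family of point transformations, which contains the $\kappa$-transformation of Marvan and Pavlov. For $M=2$ there is in addition one infinite chain of transformations of unbounded order. The solutions generated by these transformations from multi-phase solutions fall into three invariant types. For real $\kappa\neq0$ the ordinary and the $\kappa$-deformed solutions represent only two of them. For any numbers of components and phases, each type contains globally analytic, exponentially localised solutions that are quasi-periodic in time.
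\end{abstract}
\end{frontmatter}

\section{Introduction}

Antonowicz and Fordy \cite{AF1,AF2} attached integrable hierarchies to Schr\"odinger equations whose potential depends on the energy. The equation
\[
\psi_{xx}=\Bigl(\sigma+\frac{v^1}{\lambda}+\dots+\frac{v^M}{\lambda^M}\Bigr)\psi
\]
leads to the $M$-component extended Harry Dym equation, written out in \eqref{E} below and denoted by $E(M,\sigma)$. Marvan and Pavlov \cite{MP} showed that the $\kappa$-transformation
\[
z=(e^{\kappa x}-1)/\kappa,\qquad u^k=e^{-2\kappa x}v^k
\]
takes $E(M,\kappa^2/4)$ to its high-frequency limit $E(M,0)$. From the multi-phase solutions of the limit they obtained the $\kappa$-deformed multi-phase solutions, which carry the growing factor $e^{2\kappa x}$. For one component, Vinnichenko \cite{Vin} found the corresponding transformation with $\sigma<0$, and Koval \cite{Kov} determined the point symmetry pseudogroup and the Lie reductions of $E(1,0)$. Ordinary multi-phase solutions of a wider family of systems were constructed in \cite{BKM}.

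The transformations in \cite{MP,Vin,Kov} are point transformations. In the present paper all new variables, dependent and independent, may be functions of $x$, $t$ and any finite number of derivatives of the $v^k$. The target may have a different number of components, and no inverse is assumed. Theorem~\ref{T1} lists all such substitutions. They are point transformations unless $M=2$, when the powers of one further transformation $\Theta$ appear. Theorem~\ref{T2} describes all solutions that these transformations produce from multi-phase solutions, and Theorem~\ref{T3} finds localised ones among them.

\begin{example}\rm
For the equation $v_t=-\frac12(\partial_x^3-\kappa^2\partial_x)v^{-1/2}$, the one-phase solutions in \cite{MP} are a travelling wave and a wave multiplied by $e^{2\kappa x}$. A solution of the third type is
\[
v=\frac{1}{c^2R^2\cosh^2\kappa x},\qquad
\frac{\arctan\sinh\kappa x}{\kappa}+ct=\int^R\frac{\sqrt\lambda\,d\lambda}{\sqrt{4c^{-2}+s_1\lambda+s_0\lambda^2-\kappa^2\lambda^3}}.
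\]
Let $\kappa=c=1$, let the cubic be $(\lambda-\frac12)(\lambda-2)(4-\lambda)$, and let $R$ oscillate between $2$ and $4$. Then $v$ is smooth on the whole plane, periodic in $t$, and $\frac1{16}\le v\cosh^2x\le\frac14$. This simplest case corresponds to a Lie reduction involving the compact subalgebra of $\mathfrak{sl}_2(\mathbb R)$, cf.~\cite{Kov}.

For $M=2$ and $\sigma=0$, put $a=(v^2)^{-1/2}$ and use capitals for the new variables. The transformation $\Theta$ keeps $t$ and is given by
\[
X=x+\frac{2a}{a^2v^1-a_x},\qquad A=a\frac{dX}{dx},\qquad A^2V^1=\frac{2A}{X-x}-A_X .
\]
\end{example}

Several of our tools are known. The operators \eqref{ops} come from the classical reciprocal link between Harry Dym and KdV systems. After this change of variables $\Theta$ becomes the familiar lattice shift of a system of nonlinear Schr\"odinger type: the Toda-type shift of the Heisenberg model, or a double Volterra shift of Levi's system \cite{Levi,SY,AS,ASY}. Comparison of highest derivatives is a standard device of the symmetry approach \cite{ASY}, and Section~\ref{loc} follows Dubrovin's method \cite{Dub}. Our main contribution is the proof that no other substitutions exist.

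\section{The Systems and Their Explicit Transformations}

All functions are real and smooth, $\sigma\in\mathbb R$, and $\zeta=1/\lambda$. The system $E(M,\sigma)$ is
\begin{equation}\label{E}
\begin{aligned}
&v^1_t=-\tfrac12a_{xxx}+2\sigma a_x,\\
&v^k_t=av^{k-1}_x+2v^{k-1}a_x,\quad k=2,\dots,M,\qquad v^M=a^{-2}.
\end{aligned}
\end{equation}
Its unknowns are $v^1,\dots,v^{M-1}$ and $a\neq0$, so both branches of $(v^M)^{-1/2}$ are admitted. It is the compatibility condition of
\begin{equation}\label{lax}
\psi_{xx}=U\psi,\qquad \psi_t=\zeta(a\psi_x-\tfrac12a_x\psi),\qquad U=\sigma+\sum_{k=1}^Mv^k\zeta^k.
\end{equation}

The jet space has coordinates $t$, $x$, the unknowns and their $x$-derivatives. A \emph{local function} depends on finitely many of them. The total derivatives on the system are $D_x$ and $D_t$. Put
\[
b=a_x,\quad w^k=a^2v^k\ \ (k\ge1),\quad w^0=\sigma a^2-\tfrac12aa_{xx}+\tfrac14a_x^2,\quad p=w^{M-1},
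\]
so that $w^M=1$. We write $f'=\partial f$ and $\dot f=\partial_\tau f$, where
\begin{equation}\label{ops}
\partial=aD_x,\qquad \partial_\tau=D_t-\tfrac12p\,\partial .
\end{equation}
System \eqref{E} reads $a^2v^k_t=(w^{k-1})'$ for $k=1,\dots,M$. Equivalently,
\begin{equation}\label{W}
D_ta=-\tfrac12ap',\qquad (D_t+p')w^k=(w^{k-1})',\quad k=1,\dots,M.
\end{equation}
The first equation says that $[\partial,\partial_\tau]=0$. We also have
\begin{equation}\label{xp}
x'=a,\qquad \dot x=-\tfrac12pa,\qquad\text{and, for }M\ge2,\quad \dot p=(w^{M-2}-\tfrac34p^2)'.
\end{equation}

A \emph{differential substitution} $\Phi$ from $E(M,\sigma)$ to $E(\tilde M,\tilde\sigma)$ is a collection of local functions $X,T,A,V^1,\dots,V^{\tilde M-1}$ on an open subset of the jet space with two properties. First, $A$ and $D_xX\,D_tT-D_tX\,D_xT$ do not vanish. Second, $A$ and the $V^k$ satisfy $E(\tilde M,\tilde\sigma)$ with respect to $D_X,D_T$, the combinations of $D_x,D_t$ dual to $X,T$. Quantities of the target system are denoted by capitals or tildes.

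We call $\Phi$ \emph{nontrivial} if there is no open set on which $A$ and all $V^k$ are functions of $X,T$ alone. This only excludes maps that locally send all solutions to one fixed solution.

\subsection{Point Transformations}

Let $\{f,x\}$ be the Schwarzian derivative. Suppose that $f(x)$ and nonzero constants $g,\mu$ satisfy
\[
f_x\neq0,\qquad \tilde\sigma f_x^2-\tfrac12\{f,x\}=\sigma,\qquad g^2=\mu^M.
\]
Then
\begin{equation}\label{P}
X=f(x),\qquad T=\frac{t}{g\mu}+t_0,\qquad A=gf_xa,\qquad V^k=\frac{v^k}{\mu^kf_x^2}
\end{equation}
takes $E(M,\sigma)$ to $E(M,\tilde\sigma)$. Indeed, $\tilde\partial=g\partial$, $D_T=g\mu D_t$ and $W^k=\mu^{M-k}w^k$, the case $k=0$ being the chain rule for the Schwarzian. Hence \eqref{W} is preserved. The function $|f_x|^{1/2}\psi$ solves the new problem \eqref{lax} with $\tilde\zeta=\mu\zeta$.

The family \eqref{P} is closed under composition and inversion. The $\kappa$-transformation is the case $g=\mu=1$, $\tilde\sigma=0$, $f=(e^{\kappa x}-1)/\kappa$.

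\subsection{The Two-Component Shift}\label{shift}

Let $M=2$ and $\sigma=0$, and put $r=p-b$, $s=p+b$. Here $w^0=-\frac12b'+\frac14b^2$, $\dot a/a=-\frac12(p'+pb)$ and $\dot b=(\dot a/a)'$. So \eqref{xp} gives Levi's system
\begin{equation}\label{L}
\dot r=(\tfrac12r'-\tfrac12rs-\tfrac14r^2)',\qquad \dot s=(-\tfrac12s'-\tfrac12rs-\tfrac14s^2)'.
\end{equation}
Define $\Theta$, on the set where $r\neq0$ and $\tilde s\neq0$, by $T=t$ and
\begin{equation}\label{Th}
\tilde s=s-\frac{2r'}{r},\quad \tilde r=r-\frac{2\tilde s'}{\tilde s},\quad X=x+\frac{2a}{r},\quad A=\frac{a\tilde s}{r},\quad P=\frac{\tilde r+\tilde s}{2}.
\end{equation}

\begin{lemma}
The map $\Theta$ is an invertible substitution of $E(2,0)$ into itself. It preserves $\partial$ and $\partial_\tau$.
\end{lemma}

\noindent\textbf{Proof.} With $\ell=r'/r$ we have $\dot r/r=\frac12(\ell'+\ell^2-\ell s-s'-r')$. Inserting $s=\tilde s+2\ell$ in \eqref{L} gives
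\[
\dot{\tilde s}=(\tfrac12\tilde s'-\tfrac12r\tilde s-\tfrac14\tilde s^2)',\qquad \dot r=(-\tfrac12r'-\tfrac12r\tilde s-\tfrac14r^2)'.
\]
So $(r,s)\mapsto(\tilde s,r)$ preserves \eqref{L}, and so does its square $(r,s)\mapsto(\tilde r,\tilde s)$. Differentiating \eqref{Th}, we get $X'=A$, $A'/A=\frac12(\tilde s-\tilde r)$ and
\[
\dot X=\frac{2a}{r}\Bigl(-\frac{pr}{4}+\frac{\dot a}{a}-\frac{\dot r}{r}\Bigr)=\frac{2a}{r}\Bigl(\frac{\tilde s'}{4}-\frac{r\tilde s}{8}-\frac{\tilde s^2}{8}\Bigr)=-\tfrac12PA .
\]
Hence $\tilde\partial=\partial$, $\tilde\partial_\tau=\partial_\tau$, $\tilde r=P-B$ and $\tilde s=P+B$. The first equation \eqref{W} of the target holds because $\partial$ and $\partial_\tau$ commute. The equation for $P$ is the half-sum of equations \eqref{L} for $\tilde r,\tilde s$.

The inverse is
\[
r=\tilde r+2\tilde s'/\tilde s,\qquad s=\tilde s+2r'/r,\qquad x=X-2A/\tilde s,\qquad a=Ar/\tilde s.
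\]
It is conjugate to $\Theta$ by the reflection
\begin{equation}\label{refl}
(t,x,a,r,s)\mapsto(-t,x,a,-s,-r),
\end{equation}
which is \eqref{P} with $f=x$, $g=1$, $\mu=-1$. \hfill$\square$

\medskip
The shift also acts on the linear problem. Put $\Delta=X-x$, $\omega=\psi_x+\zeta\psi/a$ and $\tilde\psi=\psi+\Delta\omega$. From \eqref{lax} and $r=2a/\Delta$ one finds
\[
\omega'=\zeta\,\frac{\psi+\tilde\psi}{\Delta},\qquad \dot\omega=\zeta^2\,\frac{\psi+\tilde\psi}{\Delta}-\zeta\,\frac{a\tilde\psi+A\psi}{\Delta^2}.
\]
Since $P+B=2A/\Delta$, it follows that
\[
\tilde\psi_X=\omega+\zeta\tilde\psi/A,\quad A^2\tilde\psi_{XX}=(\zeta^2+P\zeta)\tilde\psi,\quad \partial_\tau\tilde\psi=(\zeta-\tfrac12P)\tilde\psi'-\tfrac12\zeta B\tilde\psi .
\]
Thus $\tilde\psi$ solves the new problem \eqref{lax}. The linear map $(\psi,\psi_x)\mapsto(\tilde\psi,\tilde\psi_X)$ is polynomial in $\zeta$ and has determinant $1$.

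\textbf{Remark}: Every solution $F(y,t)$ of $F_t=\frac12F_{yy}$ with $F_y\neq0$ gives the parametric solution $x=F$, $a=F_y$, $s=0$ of $E(2,0)$. The shift turns it into
\[
X=F-F_y^2/F_{yy},\qquad A=X_y,\qquad P=-2X_t/X_y.
\]
For $F=y^3+3yt$ one gets $X=-(y^4+3t^2)/(2y)$ and $\tilde r\tilde s=-4/y^2$. No transformation \eqref{P} of $E(2,0)$ does this, since all of them preserve the condition $rs=0$.

\section{Classification of Differential Substitutions}

\begin{theorem}\label{T1}
Let $\Phi$ be a nontrivial differential substitution from $E(M,\sigma)$ to $E(\tilde M,\tilde\sigma)$. Then $\tilde M=M$.

{\rm(i)} If $M\neq2$, then near every point $\Phi$ is a point transformation \eqref{P}.

{\rm(ii)} If $M=2$, then near every point of an open dense subset of its domain $\Phi=\Pi_2\circ\Theta^n\circ\Pi_1$, where $n\in\mathbb Z$ and $\Pi_1,\Pi_2$ have the form \eqref{P}. For $n\neq0$ the component $X$ of $\Theta^n$ has differential order $2|n|-1$.
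\end{theorem}

The main idea is to compare how fast repeated differentiation raises the order of a form in the two linearised systems. The proof has seven steps. We work on small open sets throughout.

\medskip
\textbf{1}. \emph{Weights.} Put $\delta f=df-D_xf\,dx-D_tf\,dt$. These forms span a module $C$ over the local functions. A total vector field $\alpha D_x+\beta D_t$ acts on $C$ by the Lie derivative, and this action is linear in the functions $\alpha,\beta$. The operator $\delta$ commutes with $D_x,D_t$, and $\delta f=0$ means that $f=f(t,x)$.

The forms $\partial^n\theta_j$, where $\theta_j=\delta v^{M-j}$, $0\le j<M$, $n\ge0$, are a basis of $C$. We give $\partial^n\theta_j$ the weight $nM+2j$. Let $C_q$ be the span of the basis forms of weight at most $q$. The weight of a nonzero form $\theta$ is the least $q$ with $\theta\in C_q$. As $\delta a=-\frac12a^3\theta_0$, linearising \eqref{E} gives
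\begin{equation}\label{lin}
\begin{aligned}
D_t\theta_j&\equiv\partial\theta_{j+1}-w^{M-j-1}\partial\theta_0 &&\bmod C_{2j+2},\quad j<M-1,\\
D_t\theta_{M-1}&\equiv\tfrac14\partial^3\theta_0-w^0\partial\theta_0 &&\bmod C_{2M}.
\end{aligned}
\end{equation}

Fix a point of the jet space and put $H_j=\zeta^j+w^{M-1}\zeta^{j-1}+\dots+w^{M-j}$. The correspondence $\partial^n\theta_j\leftrightarrow\xi^nH_j$ identifies the fibre of $C$ with $\mathbb R[\xi,\zeta]/(\xi^2-4H_M)$, where $\xi$ has weight $M$ and $\zeta$ has weight $2$. We have $\zeta H_j=H_{j+1}-w^{M-j-1}$, and differentiating a coefficient does not raise the weight. Therefore \eqref{lin} shows that, for $\theta\in C_q$ and at every point,
\begin{equation}\label{sym}
\partial\theta\equiv\xi\theta\ \bmod C_q,\qquad D_t\theta\equiv\xi\zeta\theta\ \bmod C_{q+2}.
\end{equation}
In both formulae the error lies $M$ units of weight below the main term.

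Leading parts of forms belong to the graded ring $G=\mathbb R[\xi,\zeta]/(\xi^2-4\zeta^M)$, in which $\xi$ and $\zeta$ are not zero divisors. Let $Z$ be a polynomial in total vector fields. We say that $Z$ has \emph{degree at most} $d$ if $ZC_q\subset C_{q+d}$ for all $q$. We call it \emph{regular of degree} $d$ if, in addition, it multiplies leading parts by a monomial $c\,\xi^i\zeta^j$ of weight $d$ with $c$ nowhere zero. A regular operator raises the weight of every nonzero form by exactly $d$. The field $\alpha D_x+\beta D_t$ is regular of degree $M+2$ where $\beta\neq0$. It is regular of degree $M$ if $\beta\equiv0$ and $\alpha\neq0$.

A first consequence is that, for a local function $f$,
\begin{equation}\label{F}
f'=c(t)\quad\Longrightarrow\quad c=0\ \text{ and }\ f=f(t).
\end{equation}
Indeed, $D_x\delta f=\delta(c/a)\in C_0$ forces $\delta f=0$, and then $af_x=c(t)$ gives the claim.

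\medskip
\textbf{2}. \emph{Growth of weights.} Let $\tilde C$ be the corresponding weighted module of the target, with local functions of the source as coefficients. Total vector fields are combinations of $D_X,D_T$, so they act on $\tilde C$, and Step~1 applies to it with $\tilde M$ in place of $M$. The pull-back $\Phi^*\colon\tilde C\to C$ commutes with all total vector fields. By nontriviality it is nonzero on every open set.

\begin{lemma}\label{growth}
Let a total vector field $Y$ be regular of degree $y$ on $C$ and regular of degree $\tilde y$ on $\tilde C$. If $Z$ is regular of degree $d$ on $C$ and has degree at most $\tilde d$ on $\tilde C$, then $d/y\le\tilde d/\tilde y$.
\end{lemma}

\noindent\textbf{Proof.} The elements $1,\zeta,\dots,\zeta^{\tilde M},\xi$ generate $\tilde G$ as a module over $\mathbb R[\xi]$, and also over $\mathbb R[\xi\zeta]$. Choose forms $\eta_i\in\tilde C$ with these leading parts. By induction on $q$, every form in $\tilde C_q$ is a combination of the forms $Y^n\eta_i$ with $n\tilde y\le q$. Hence
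\[
\Phi^*\tilde C_q\subset C_{qy/\tilde y+q_0},
\]
where $q_0$ bounds the weights of the $\Phi^*\eta_i$. Take $\theta$ with $\Phi^*\theta\neq0$. The weight of $Z^n\Phi^*\theta=\Phi^*Z^n\theta$ is at least $nd$ and at most $n\tilde dy/\tilde y+\mathrm{const}$. Let $n\to\infty$. \hfill$\square$

\medskip
\textbf{3}. \emph{Normalisation.} Choose $Y$ transversal to $D_x$ and to $D_X$. Its degrees are $M+2$ and $\tilde M+2$. On an open set where $D_x$ is regular of degree $\tilde d$ on $\tilde C$, apply Lemma~\ref{growth} to $Y$ and $D_x$ in both orders. This gives
\[
\frac{M}{M+2}=\frac{\tilde d}{\tilde M+2}.
\]
So $\tilde d=\tilde M+2$ is impossible. Hence $D_x$ is everywhere proportional to $D_X$, and $\tilde d=\tilde M=M$.

Now $D_xT=0$, so $T=T(t)$. Therefore $\tilde\partial=g\partial$ and $\tilde\partial_\tau=T_t^{-1}\partial_\tau+h\partial$ for some local functions $g\neq0$ and $h$. The operator $\tilde\partial_\tau^M-\frac14\tilde\partial^{M+2}$ has degree less than $M(M+2)$ on $\tilde C$. On $C$ it multiplies leading parts by $\frac14(T_t^{-M}-g^{M+2})\xi^{M+2}$. By Lemma~\ref{growth},
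\[
g^{M+2}T_t^M=1,
\]
and in particular $g=g(t)$. The relation $[\tilde\partial,\tilde\partial_\tau]=0$ reads $gh'=g_t/T_t$. By \eqref{F}, $h=h(t)$ and $g$ is constant. Then $T_t$ is constant too, and $\mu=1/(gT_t)$ satisfies $\mu^M=g^2$.

After composing $\Phi$ on both sides with transformations \eqref{P}, we may therefore assume that
\begin{equation}\label{N}
\sigma=\tilde\sigma=0,\qquad T=t,\qquad \tilde\partial=\partial,\qquad \tilde\partial_\tau=\partial_\tau+h(t)\partial .
\end{equation}
The first two relations \eqref{xp} for the target become
\begin{equation}\label{X}
X'=A,\qquad \dot X+hX'=-\tfrac12PA .
\end{equation}
If $X$ depends only on $t$ and $x$, then
\begin{equation}\label{tx}
P-p=-2h-\frac{2X_t}{aX_x},\qquad W^0-w^0=-\tfrac12\{X,x\}\,a^2 .
\end{equation}
In Steps 4--6 we show that $X=X(x)$, after a shift if $M=2$.

\medskip
\textbf{4}. \emph{The case $M\ge3$.} Put $\gamma=\frac12+\frac1M$, $d=M(M+2)$ and
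\[
Z=(\partial_\tau+\gamma p\,\partial)^M-\tfrac14\partial^{M+2}=\bigl(D_t+\tfrac pM\partial\bigr)^M-\tfrac14\partial^{M+2}.
\]
By \eqref{sym}, up to an error of degree at most $d-M$, this operator is multiplication by $\xi^M\bigl((\zeta+p/M)^M-H_M\bigr)$. The polynomial in parentheses has degree at most $M-2$ in $\zeta$, so the product has weight at most $d-4$. Since $M\ge3$, the degree of $Z$ on $C$ is at most $d-3$.

For the same reason the corresponding operator $\tilde Z$ of the target has degree at most $d-3$ on $\tilde C$. By \eqref{N},
\[
\tilde Z=(\partial_\tau+\gamma p\,\partial+e\,\partial)^M-\tfrac14\partial^{M+2},\qquad e=h+\gamma(P-p).
\]
On $C$, the difference $\tilde Z-Z$ has degree at most $d-2$ and multiplies leading parts by $Me\,\xi^M\zeta^{M-1}$. Where $e\neq0$, the operator $\tilde Z$ is thus regular of degree $d-2$ on $C$, contrary to Lemma~\ref{growth}. So $e=0$, and $P-p$ is a function of $t$.

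Now \eqref{X} reads $D_tX+c(t)\,aD_xX=0$. Applying $\delta$, we obtain
\[
(D_t+c\,\partial)\,\delta X=-c\,D_xX\,\delta a\in C_0 .
\]
The operator on the left is regular of positive degree, so $\delta X=0$. Then $X_t+caX_x=0$ holds for all values of $a$, and $X_t=0$.

\medskip
\textbf{5}. \emph{The case $M=1$.} Use the coordinates $t$ and $x_j=\partial^jx$. Since $p=w^0$, relations \eqref{xp} and \eqref{X} give
\[
4\dot x=x_3-\frac{3x_2^2}{2x_1},\qquad 4(\dot X+hX')=X'''-\frac{3(X'')^2}{2X'}.
\]
Suppose that $x_n$, $n\ge1$, is the highest coordinate on which $X$ depends. Put $\alpha=X_{x_n}$ and $\alpha_1=X_{x_{n-1}}$. Differentiating the second equation with respect to $x_{n+2}$ gives
\[
\alpha_1-3b\alpha=3\alpha'+\alpha_1-3B\alpha,\qquad b=x_2/x_1,\quad B=X''/X'.
\]
Where $\alpha\neq0$, this says $B=b+\alpha'/\alpha$. The left side depends on $x_{n+2}$ and the right side does not, a contradiction.

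So $X=X(t,x)$. The left sides of the two relations \eqref{tx} coincide when $M=1$. Comparing powers of $a$ on the right gives $X_t=0$.

\medskip
\textbf{6}. \emph{The case $M=2$.} Use the coordinates $t,x,a$, $r_j=\partial^jr$, $s_j=\partial^js$. In this step the \emph{order} of a function is the largest $j$ such that it depends on $r_j$ or $s_j$. A function of $t,x,a$ that does depend on $a$ has order $-1$. We pass to smaller open sets as needed, so that each function considered vanishes either identically or nowhere.

Let $X$ have order $n\ge-1$. For $n\ge0$ put $\alpha=X_{r_n}$ and $\beta=X_{s_n}$. For $n=-1$ put $\beta=-\alpha=\frac12aX_a$. Modulo functions of order at most $n+1$, we have
\[
X''\equiv\alpha r_{n+2}+\beta s_{n+2},\qquad 2\dot X\equiv\alpha r_{n+2}-\beta s_{n+2}.
\]
By \eqref{X}, the functions $\tilde r=P-B$ and $\tilde s=P+B$ therefore satisfy
\begin{equation}\label{top}
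\tilde r\equiv-\frac{2\alpha}{A}\,r_{n+2},\qquad \tilde s\equiv\frac{2\beta}{A}\,s_{n+2}.
\end{equation}
The first equation \eqref{L} of the target is
\[
\dot{\tilde r}+h\tilde r'=\tfrac12\tilde r''-P\tilde r'-\tfrac12\tilde r\tilde s'.
\]
Differentiate it with respect to $r_{n+3}$. Let $q=-2\alpha/A$ and $q_1$ be the derivatives of $\tilde r$ with respect to $r_{n+2}$ and $r_{n+1}$. As $\tilde r$ is free of $s_{n+2}$ and $\tilde s$ is free of $r_{n+2}$, the result is
\[
\tfrac12q_1-pq+hq=q'+\tfrac12q_1-Pq.
\]
Using $A'=BA$, we obtain the first of the identities
\begin{equation}\label{ab}
\alpha'=(\tilde s+h-p)\,\alpha,\qquad \beta'=-(\tilde r+h-p)\,\beta .
\end{equation}
The second follows by applying the reflection \eqref{refl} to both systems.

If $\alpha\neq0$, then \eqref{ab} shows that $\tilde s$ has order at most $n+1$, so $\beta=0$ by \eqref{top}. Hence exactly one of $\alpha,\beta$ is nonzero, and $n\ge0$. Up to the reflection, $\alpha\neq0$ and $\beta=0$. We show that composition with $\Theta^{-1}$ lowers the order.

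First we check that $\Theta^{-1}\circ\Phi$ is defined. The function $(p-h)/a$ has a nonzero variational derivative with respect to $p$. So $p-h$ is not of the form $f'$ on any open set, and by \eqref{ab} neither is $\tilde s$. Thus $\tilde s\neq0$ on a dense open set. Put $\bar X=X-2A/\tilde s$. If $\bar X'$ vanished on an open set, we would have $\tilde s=(2\ln|X-\bar X|)'$ there, which is excluded. So $\Theta^{-1}\circ\Phi$ is defined on a dense open set, and it satisfies \eqref{N} with the same $h$. We mark its data by bars. By \eqref{Th},
\begin{equation}\label{rs}
\tilde s=\frac{2X'}{X-\bar X},\qquad \bar r=\frac{2\bar X'}{X-\bar X}.
\end{equation}

Suppose that $\bar X$ has order $\bar n\ge n$. By \eqref{rs}, $\bar r$ has order at most $\bar n+1$. So \eqref{top} gives $\bar\alpha=0$, and hence $\bar\beta\neq0$. On the other hand, $X$ and $\alpha$ are free of $s_j$ for $j\ge n$. Thus $A$, $\tilde s=p-h+\alpha'/\alpha$ and $\bar X$ are free of $s_j$ for $j>n$. It follows that $\bar n=n$. By \eqref{ab} and \eqref{rs},
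\[
(\ln|\alpha\bar\beta|)'=\tilde s-\bar r=(2\ln|X-\bar X|)',
\]
so $\ln|\alpha\bar\beta|=2\ln|X-\bar X|+c(t)$. Take the mixed derivative with respect to $r_n$ and $s_n$. Since $X$ is free of $s_n$ and $\bar X$ is free of $r_n$, we get
\[
0=2\alpha\bar\beta/(X-\bar X)^2,
\]
a contradiction. Hence $\bar X$ has lower order than $X$, or depends on $t,x$ only.

After finitely many compositions with $\Theta^{\pm1}$ we therefore reach $X=X(t,x)$. Put $\chi=X_t/X_x$. By \eqref{xp}, both $\dot p$ and $\dot P$ are of the form $f'$. By \eqref{tx}, the function
\[
\frac1a\,\partial_\tau\Bigl(h+\frac\chi a\Bigr)=\frac{h_t}{a}+\frac{\chi_t}{a^2}+\frac{\chi}{2a}\,p_x-\frac p2\,D_x\Bigl(\frac\chi a\Bigr)
\]
is then a total $x$-derivative. Its variational derivative with respect to $p$ is $-D_x(\chi/a)$. So $\chi=0$, that is, $X_t=0$.

Formula \eqref{top} also shows that, when $\alpha\neq0$, composition with $\Theta$ raises the order of $X$ by two and keeps $\alpha\neq0$. So for $m\ge1$ the component $X$ of $\Theta^m$ has order $2m-2$ and depends on $r_{2m-2}$ but not on $s_{2m-2}$. Its highest derivative is therefore $\partial_x^{2m-1}a$. Negative powers follow by reflection.

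\medskip
\textbf{7}. \emph{The dependent variables.} In all cases we now have $X=X(x)$. Hence $D_T=D_t$, and $P'=p'$ by \eqref{tx}. So the $W^k$ satisfy the same linear equations $(D_t+p')W^k=(W^{k-1})'$ as the $w^k$. We claim that
\begin{equation}\label{ind}
W^k=w^k+c_1w^{k+1}+\dots+c_{M-k}w^M,\qquad k=M,\dots,0,
\end{equation}
with constants $c_1,\dots,c_{M-1}$ and a function $c_M(t)$.

This is clear for $k=M$. Assume it for some $k\ge1$ and apply $D_t+p'$. By \eqref{W} and \eqref{F} we obtain \eqref{ind} for $k-1$, with a new coefficient $c_{M-k+1}(t)$. If $k-1\ge1$, one more application of $D_t+p'$ shows that the $t$-derivative of this coefficient is of the form $f'$. It vanishes by \eqref{F}.

For $k=0$, formulae \eqref{ind} and \eqref{tx} give
\[
-\tfrac12\{X,x\}\,a^2=c_1w^1+\dots+c_{M-1}w^{M-1}+c_M .
\]
Since $a,w^1,\dots,w^{M-1}$ are independent coordinates, $\{X,x\}$ and all $c_j$ vanish. Thus $A=aX_x$ and $V^k=v^k/X_x^2$, which is a transformation \eqref{P}. Theorem~\ref{T1} is proved. \hfill$\square$

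\section{Multi-Phase Solutions and Their Three Types}

We call a solution of \eqref{E} on a connected domain a \emph{generalised multi-phase solution} if the equations
\begin{equation}\label{phi}
\phi_{xxx}=4U\phi_x+2U_x\phi,\qquad \phi_t=\zeta(a\phi_x-a_x\phi)
\end{equation}
have a nonzero polynomial solution $\phi=\phi_0+\phi_1\zeta+\dots+\phi_N\zeta^N$. Put
\[
S(\zeta)=\phi_x^2-2\phi\phi_{xx}+4U\phi^2 .
\]
The first equation \eqref{phi} gives $S_x=0$. For arbitrary $U$ and $a$, the second gives
\begin{equation}\label{St}
S_t-\zeta aS_x=4\phi^2\bigl(U_t-\zeta(-\tfrac12a_{xxx}+2Ua_x+U_xa)\bigr),
\end{equation}
and the last factor vanishes exactly when \eqref{E} holds. So $S$ has constant coefficients.

The leading coefficient of $S$ is $4\phi_N^2/a^2$, so $\phi_N$ is a constant multiple of $a$. By division, every polynomial solution of \eqref{phi} is then an $\mathbb R[\zeta]$-multiple of one of least degree. We take $\phi$ of least degree $N$ and call $N$ the number of phases. Then $\phi_0\not\equiv0$, and
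\begin{equation}\label{phi0}
\phi_{0,t}=0,\quad \phi_{0,xxx}=4\sigma\phi_{0,x},\quad S(0)=\phi_{0,x}^2-2\phi_0\phi_{0,xx}+4\sigma\phi_0^2 .
\end{equation}
We call the solution \emph{hyperbolic}, \emph{parabolic} or \emph{elliptic} if $S(0)$ is positive, zero or negative, respectively.

The \emph{ordinary} multi-phase solutions are those with $\phi_0=1$. This is the ansatz of \cite{MP,BKM}, in which $\lambda^N\phi$ is monic in $\lambda$. For $\sigma=\kappa^2/4>0$, the general solution of \eqref{phi0} is
\begin{equation}\label{abc}
\phi_0=\alpha+\beta e^{\kappa x}+\gamma e^{-\kappa x},\qquad S(0)=\kappa^2(\alpha^2-4\beta\gamma),
\end{equation}
with constant $\alpha,\beta,\gamma$. In this case the ordinary solutions are hyperbolic. The $\kappa$-deformed solutions have $\phi_0=e^{-\kappa x}$ and are parabolic.

\begin{theorem}\label{T2}
{\rm(i)} The transformations \eqref{P} and $\Theta^{\pm1}$, wherever defined, take generalised $N$-phase solutions to generalised $N$-phase solutions of the same type.

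{\rm(ii)} Let $\phi_0(x)$ and $S(0)$ satisfy \eqref{phi0}. Near points where $\phi_0\neq0$, the generalised $N$-phase solutions of $E(M,\sigma)$ with this $\phi_0$ are exactly
\begin{equation}\label{def}
v^k=\frac{u^k(z,t)}{\phi_0^2},\qquad a=\phi_0\,\hat a(z,t),\qquad z=\int\frac{dx}{\phi_0},
\end{equation}
where $(\hat a,u^k)$ is an ordinary $N$-phase solution of $E(M,S(0)/4)$.
\end{theorem}

\noindent\textbf{Proof.} For fixed $\zeta$, the solutions of \eqref{phi} are the quadratic forms with constant coefficients in a basis $\psi_1,\psi_2$ of solutions of \eqref{lax}. The quantity $S$ is the discriminant of the form times the squared Wronskian.

By Section~2, each transformation acts on $(\psi,\psi_x)$ by a matrix that is polynomial in $\zeta$ and has determinant $\pm1$. Keeping the quadratic form, we obtain $\tilde\phi$ as a combination of $\phi,\phi_x,\phi_{xx}$ with polynomial coefficients, and conversely. This is an $\mathbb R[\zeta]$-linear bijection between polynomial solutions that preserves $S$, where $\tilde\zeta=\mu\zeta$ in the case \eqref{P}. As $\deg S=2N+M$, part (i) follows.

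For (ii), take \eqref{P} with $g=\mu=1$ and $f_x=1/\phi_0$. The condition on $f$ becomes $4\tilde\sigma=S(0)$. The transformed polynomial is $\phi/\phi_0$, whose constant term is $1$. The inverse transformation gives the converse. \hfill$\square$

\medskip
Thus \eqref{def} describes everything that the transformations of Theorem~\ref{T1} produce from ordinary multi-phase solutions of the systems $E(M,\sigma)$, $\sigma\in\mathbb R$. No sequence of these transformations leads from the solutions of \cite{MP} with real $\kappa$ to an elliptic solution.

\subsection{Localised Solutions}\label{loc}

\begin{theorem}\label{T3}
Let $M,N\ge1$ and $\kappa>0$. For each of the three types, $E(M,\kappa^2/4)$ has generalised $N$-phase solutions that are real-analytic on $\mathbb R^2$, quasi-periodic and non-constant in $t$, and satisfy
\[
v^M>0,\qquad |v^k(x,t)|\le\mathrm{const}\cdot e^{-2\kappa|x|},\quad k=1,\dots,M.
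\]
For $N=1$ they are periodic in $t$.
\end{theorem}

\noindent\textbf{Proof.} We construct a bounded ordinary solution and insert it in \eqref{def}.

\textbf{1}. Take $\phi_0=\alpha+\cosh\kappa x$ with $\alpha>-1$. By \eqref{abc} we need $S(0)=\kappa^2(\alpha^2-1)$, which can have any sign. Choose
\[
S(\zeta)=4\prod_{i=0}^{2N+M-1}(\zeta-e_i),\qquad e_0>e_1>\dots>e_{2N+M-1},\quad e_1<0,
\]
with this value at $0$. Any distinct, sufficiently negative $e_1,\dots,e_{2N+M-1}$ will do, $e_0$ being determined by $S(0)$. For $j=1,\dots,N$, let $(\zeta_j,\nu_j)$ run over the oval $\nu_j^2=S(\zeta_j)$, $e_{2j}\le\zeta_j\le e_{2j-1}$. On the product of these ovals put
\[
\hat\phi=\prod_{j=1}^N(1-\zeta/\zeta_j),\qquad \hat a=\prod_{j=1}^N(-1/\zeta_j)>0 .
\]

\textbf{2}. The Dubrovin equations
\[
\zeta_{j,z}=-\nu_j/\hat\phi_\zeta(\zeta_j),\qquad \zeta_{j,t}=\hat a\,\zeta_j\,\zeta_{j,z}
\]
define two analytic vector fields on this torus. The closed forms $\sum_j\zeta_j^m\,d\zeta_j/\nu_j$, $m=-1,\dots,N-2$, are a coframe, because the $\zeta_j$ are distinct and nonzero. By the residue theorem, their values on the two fields are $(1,0,\dots,0)$ and $(0,\dots,0,-1)$. So the flows commute and are linear flows on a torus.

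\textbf{3}. Since $\hat\phi_z(\zeta_j)=\nu_j$, the polynomial $Q=S-\hat\phi_z^2+2\hat\phi\hat\phi_{zz}$ vanishes at each $\zeta_j$. So does $Q_z=2\hat\phi\hat\phi_{zzz}$. Differentiating $Q(\zeta_j)=0$ gives $Q_\zeta(\zeta_j)=0$ where $\nu_j\neq0$, and hence everywhere. Therefore
\[
\hat U=\frac{Q}{4\hat\phi^2}=\frac{S(0)}4+u^1\zeta+\dots+u^M\zeta^M,\qquad u^M=\hat a^{-2},
\]
is a polynomial whose coefficients are analytic on the torus.

\textbf{4}. Both sides of $\hat\phi_t=\zeta(\hat a\hat\phi_z-\hat a_z\hat\phi)$ have degree at most $N$, and they agree at $0,\zeta_1,\dots,\zeta_N$. So this equation holds, and \eqref{St} shows that $(\hat a,u^k)$ solves $E(M,S(0)/4)$. The first equation \eqref{phi} follows from $S_z=0$. The roots of $S$ are simple, so $\hat\phi$ has least degree.

The $u^k$ are bounded and quasi-periodic, and periodic if $N=1$. They depend on $t$, because they determine $\hat\phi$ and $\hat\phi_t\not\equiv0$. As $\phi_0\ge\mathrm{const}\cdot e^{\kappa|x|}>0$, formula \eqref{def} gives the required solution. \hfill$\square$

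\subsection{The One-Phase Case}

For $N=1$, inserting the travelling wave of \cite{MP} in \eqref{def} gives
\[
v^k=\frac{1}{4\phi_0^2}\sum_{m=1}^{M-k+1}m\,s_{m+k}R^{-m-1},\qquad a=c\,\phi_0R,
\]
\[
\int\frac{dx}{\phi_0}+ct=\int^R\frac{\lambda^{M/2}\,d\lambda}{\sqrt{s_{M+1}+\dots+s_0\lambda^{M+1}+\kappa^2(\alpha^2-4\beta\gamma)\lambda^{M+2}}}.
\]
Here $\phi_0$ is given by \eqref{abc}, the $s_i$ are constants, and $s_{M+1}=4c^{-2}$. The choices $\phi_0=1$ and $\phi_0=e^{-\kappa x}$ return the two solutions of \cite{MP}. The choice $\phi_0=\cosh\kappa x$ with $M=1$ gives the example in the Introduction.

\section{Conclusion}

We have found all differential substitutions between multi-component extended Harry Dym equations. For $M\neq2$ they are the point transformations \eqref{P}. For $M=2$ they are, at generic points, generated by these and the shift $\Theta$. In particular, every nontrivial substitution is locally invertible at generic points. The $\kappa$-deformed solutions lie in the parabolic part of a class that is closed under all the listed transformations, and this class contains localised waves with any number of phases.

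The classification does not cover transformations that involve nonlocal variables, such as general Darboux transformations. Nor does it cover the Camassa--Holm and Hunter--Saxton flows of the same hierarchies. Lemma~\ref{growth} uses only the linearised equations, so it may be useful for those flows and for the other systems of \cite{BKM}.

\end{document}
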